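\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand{\tww}{\operatorname{tww}}
\newcommand{\stww}{\operatorname{stww}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The asymptotic twin-width of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the twin-width of sparse random graphs up to a factor $1+o(1)$.
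Let $d\to\infty$ with $d=O(\ln n)$.
We prove that with high probability, the random $d$-regular graph on $n$ vertices has twin-width
$(\Psi(\frac{\ln n}{d})+o(1))(dn)^{(d-2)/(2d-2)}$,
where $\Psi$ is a positive continuous function on $(0,\infty]$ defined by an entropy optimization problem.
The same formula holds for $G(n,d/n)$ when $d\ge(\ln n)^{4/5}$.
In particular, one absolute constant governs the random regular graph throughout the range $1\ll d\ll\ln n$.
\end{abstract}

\section{Introduction}

Bonnet, Kim, Thomass\'e, and Watrigant~\cite{tww1} defined twin-width as follows.
Start from the partition of the vertex set of a graph $G$ into singletons, and merge two parts at a time until one part is left.
Join two parts by a red edge if there is both an edge and a non-edge between them.
The \emph{twin-width} $\tww(G)$ is the least $w$ for which the merges can be chosen so that no part ever meets more than $w$ red edges.

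Many well-studied classes, including all proper minor-closed classes, have bounded twin-width, and on such classes first-order properties can be tested in linear time once the merges are given~\cite{tww1}.
On the other hand, a counting argument shows that cubic graphs have unbounded twin-width~\cite{tww2}.
This raises the question of how large the twin-width of a typical sparse graph is.

We write $G(n,p)$ for the Erd\H{o}s-R\'enyi random graph and $G_{n,d}$ for a uniformly random $d$-regular graph on $n$ vertices.
An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.
Ahn, Hendrey, Kim, and Oum~\cite{AHKO} began the study of $\tww(G(n,p))$.
Ahn, Chakraborti, Hendrey, Kim, and Oum~\cite{ACHKO} found its first two terms for constant $p$ close enough to $1/2$, and found its order of magnitude down to logarithmic degree.

\begin{theorem}[Ahn, Chakraborti, Hendrey, Kim, and Oum~\cite{ACHKO}]
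If $(726\ln n)/n\le p\le1/2$, then $\tww(G(n,p))=\Theta(n\sqrt p)$ with high probability.
\end{theorem}

They left open the asymptotics for smaller $p$.
Hendrey, Norin, Steiner, and Turcotte~\cite{HNST} then found the exponent.
We quote their theorem for regular graphs; they also proved a version for $G(n,p)$.

\begin{theorem}[Hendrey, Norin, Steiner, and Turcotte~\cite{HNST}]
If $2<d<\frac15\ln n$, then with high probability,
\[
\Omega\Bigl(\frac{d}{\sqrt{\ln n}}\Bigr)\cdot n^{\frac{d-2}{2d-2}}\le\tww(G_{n,d})\le e^{O(d^{-1}\sqrt{\ln n}\,\ln\ln n+\ln d)}\cdot n^{\frac{d-2}{2d-2}}.
\]
\end{theorem}

For slowly growing $d$, these bounds are almost a factor $e^{\sqrt{\ln n}}$ apart.
We replace them by an asymptotic formula.

\begin{theorem}\label{thm:main}
There is a continuous function $\Psi:(0,\infty]\to(0,\infty)$ with the following property.
Let $d=d(n)\to\infty$ and $(\ln n)/d\to\beta\in(0,\infty]$.
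Let $G$ be either $G_{n,d}$, or $G(n,d/n)$ with $d\ge(\ln n)^{4/5}$.
Then with high probability,
\[
\tww(G)=(\Psi(\beta)+o(1))\,(dn)^{\frac{d-2}{2d-2}}.
\]
Moreover, $\Psi(\beta)\ge\kappa:=\Psi(\infty)$ for all $\beta$.
\end{theorem}

The theorem has the following two special cases.

\begin{corollary}
With high probability, the following hold.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $d\to\infty$ and $d=o(\ln n)$, then $\tww(G_{n,d})=(\kappa+o(1))\sqrt d\;n^{\frac{d-2}{2d-2}}$.
\item If $c>0$ is a constant, then $\tww(G(n,\frac{c\ln n}{n}))=\bigl(\sqrt c\,e^{-\frac1{2c}}\Psi(\frac1c)+o(1)\bigr)\sqrt{n\ln n}$.
\end{enumerate}
\end{corollary}

Since $d$ may grow arbitrarily slowly, (1) also gives information about fixed degrees.
For every $\eps>0$, every sufficiently large fixed $d$, and all large $n$, the ratio $\tww(G_{n,d})/(\sqrt d\,n^{(d-2)/(2d-2)})$ is within $\eps$ of $\kappa$ with probability at least $1-\eps$.

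The lower bounds of~\cite{ACHKO} use a union bound over all $e^{O(n\ln n)}$ ways to order the merges.
Once $d=O(\ln n)$, the freedom to choose the merges according to the graph affects the leading term, and the problem is to find exactly what this freedom is worth.
We show that a good sequence of merges can be summarized by a finite object, which we call a scheme.
We then show that a scheme can be realized in the random graph whenever none of its pieces costs more entropy than the choice of the partition supplies.
The function $\Psi$ is an infimum over schemes.

We build on three ideas from~\cite{HNST}: working with sparse twin-width, counting graphs through balanced degenerate quotients, and labeling the vertices so that neighbors share information.
The last idea has a precursor in the universal graphs of Alon and Capalbo~\cite{AC}.
The labels used here waste only $o(d)$ bits per vertex, which is what a sharp constant requires.

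We do not know a closed form for $\Psi$ or $\kappa$.
We also do not prove that the above ratio converges for fixed $d$, and we do not treat $G(n,p)$ with $np<(\ln n)^{4/5}$.
The last restriction is used only to make the degrees nearly equal.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects the tools and the properties of random graphs that we need.
In Section~\ref{sec:upper}, we define $\Psi$ and prove the upper bound.
In Section~\ref{sec:lower}, we prove the lower bound and deduce Theorem~\ref{thm:main}.
The appendices contain the proofs of some technical lemmas.

\section{Preliminaries}\label{sec:prelim}

Let $[n]:=\{1,\ldots,n\}$ and $\mathbb N:=\{0,1,\ldots\}$.
For a graph $F$, let $e(F)$ be its number of edges and $\Delta(F)$ its maximum degree.
Let $e(S,S')$ be the number of adjacent ordered pairs in $S\times S'$.
Throughout, $d$ and $\beta$ are as in Theorem~\ref{thm:main}, and
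\[
p:=\frac dn,\qquad m:=\frac{dn}2,\qquad \beta_n:=\frac{\ln n}d,\qquad w_*:=(dn)^{\frac{d-2}{2d-2}}=n^{1/2+o(1)}.
\]
Note that $e^{O(n\ln d)}=e^{o(m)}$, and that $w_*=(e^{-\beta/2}+o(1))\sqrt{dn}$ if $\beta<\infty$.
The role of $w_*$ comes from the identity
\begin{equation}\label{eq:key}
\frac2d\ln\frac{dn}w+\ln\frac{w^2}{dn}=\Bigl(2-\frac2d\Bigr)\ln\frac w{w_*}.
\end{equation}
We assume that $n$ is large whenever necessary.

\subsection{Twin-width}

A \emph{partition sequence} of a graph starts with the partition into singletons and merges two parts at a time until one part is left.
The \emph{degree} of a part is the number of other parts joined to it by at least one edge.
The \emph{sparse twin-width} $\stww(F)$ is the least $w$ such that in some partition sequence all parts have degree at most $w$.
As noted in~\cite{HNST},
\begin{equation}\label{eq:stww}
\tww(F)\le\stww(F)\le\tww(F)+\Delta(F).
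\end{equation}
Sparse twin-width does not increase when we pass to a subgraph.
Merging two parts never increases the degree of a third part.

\subsection{Probabilistic tools}

For $\lambda\in[0,\infty)^I$, let $\Po(\lambda)$ be the distribution on $\mathbb N^I$ with independent Poisson coordinates of means $\lambda_i$.
We write $\abs y:=\sum_iy_i$.
We denote entropy by $\Ent$ and relative entropy by $\KL$, and use the following standard facts; see~\cite{CT}.
Relative entropy is convex and lower semicontinuous, and it does not increase when the same random map is applied to both arguments.
We have $\KL((1-r)\nu+r\nu'\|\sigma)\ge(1-r)\KL(\nu\|\sigma)-\Ent(r,1-r)$.
At most $e^{k\Ent(\nu)}$ sequences of length $k$ have empirical distribution $\nu$.

The next three lemmas are proved in Appendix~\ref{app:prob}.
Part (ii) of the first is a form of a known inequality; see Yu~\cite{Yu}.

\begin{lemma}\label{lem:poisson}
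Let $\nu$ be a distribution on $\mathbb N^I$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\nu$ has mean $\lambda$, then $\KL(\nu\|\Po(\lambda))\le\KL(\nu\|\Po(\lambda'))$ for every $\lambda'$.
\item Obtain $\nu'$ from $\nu$ by keeping each unit in coordinate $i$ independently with probability $s_i\le s\le1$. Then $\KL(\nu'\|\Po((s_i\lambda_i)_i))\le\min\{1,2s\}\KL(\nu\|\Po(\lambda))$.
\item $\sum_y\nu(y)\abs y\ln\abs y\le2\KL(\nu\|\Po(\lambda))+C$, where $C$ depends only on $\lambda$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:conc}
Let $Z$ be a function of independent random variables $X_1,\ldots,X_k$.
Suppose that replacing $X_i$ by $X_i'$ changes $Z$ by at most $g_i(X_i)+g_i(X_i')$, where $g_i\ge0$ and $\E[e^{g_i(X_i)}]\le C$.
Then $\Pr[\abs{Z-\E Z}\ge\xi k]\le2e^{-c\xi^2k}$ for $0<\xi\le1$, where $c=c(C)>0$.
\end{lemma}

\begin{lemma}\label{lem:balls}
Let $\eta>0$ be sufficiently small.
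Throw $N$ balls independently into $b$ bins, so that each ball lands in each bin with probability at most $\eta^2$.
Let $\sigma_c$ be the expected number of balls in bin $c$.
Then every outcome of the vector of bin counts is at most $e^{\sqrt\eta N+\eta b}$ times as likely as it is under $\Po((\sigma_c+\eta)_c)$.
\end{lemma}

\subsection{Random graphs}

Let $Q$ be the distribution of the multigraph on $[n]$ in which the pairs of vertices receive independent Poisson numbers of edges with mean $p$.
A simple graph $F$ has $Q(F)=e^{-m+o(m)}p^{e(F)}$.
The following lemma contains everything that we use about the two models.

\begin{lemma}\label{lem:typical}
Let $G$ be as in Theorem~\ref{thm:main}.
There are an integer $D\ge d$, a family $\cG$ of graphs on $[n]$, and a spanning subgraph $G^\circ$ of $G$ such that with high probability, $G^\circ\in\cG$ and $\tww(G)=\stww(G^\circ)+o(w_*)$.
Moreover, the following hold uniformly for all $\cA\subseteq\cG$ and $F\in\cG$.
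\begin{enumerate}[label=\rm(G\arabic*)]
\item\label{G1} $\Pr[G^\circ\in\cA]\le e^{o(m)}Q(\cA)+o(1)$.
\item\label{G2} $\Delta(F)\le D$, $(D-d)\beta_n=o(d)$, and $(e(F)-m)\beta_n=o(m)$.
\item\label{G3} For all but $n^{1/10}$ vertices $v$, the ball of radius $\beta_n$ around $v$ induces a tree.
\item\label{G4} $e(S,S')=p\abs S\abs{S'}+o(m)$ for all $S,S'\subseteq[n]$.
\item\label{G5} In every partition of $[n]$ into parts of size at most $n^{2/3}$, only $o(m)$ pairs of parts are joined by two edges with a common end.
\end{enumerate}
\end{lemma}
\begin{proof}
For $G_{n,d}$, let $G^\circ:=G$ and $D:=d$.
The number of $d$-regular graphs is $\frac{(2m)!}{m!\,2^m\,d!^n}e^{-O(d^2)}$~\cite{McKay}.
By Stirling's formula they have total $Q$-measure $e^{-O(n\ln d)}$, which gives \ref{G1}.

For $G(n,p)$, let $D:=\lceil d+d(\ln n)^{-1/4}\rceil$, let $W$ be the set of vertices of degree more than $D$, and obtain $G^\circ$ by deleting all edges meeting $W$.
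By the Chernoff bound and Markov's inequality, with high probability the degrees in $W$ sum to at most $n\exp(-(\ln n)^{1/4})$.
Since $\beta_n\le(\ln n)^{1/5}$, this is both $o(w_*^2)$ and $o(m/\beta_n)$, and \ref{G2} follows.
We can split $W$ into $o(w_*)$ sets, each meeting $o(w_*)$ edges.
Merging these sets first shows that $\stww(G)=\stww(G^\circ)+o(w_*)$.
If $W_0$ is a set of $o(n)$ isolated vertices of $F$, then $\Pr[G-W_0=F-W_0]\le e^{o(m)}Q(F)$.
Summing over $W_0$ gives \ref{G1}.

In both models, \eqref{eq:stww} allows us to replace $\tww$ by $\stww$.
A given cycle of length $\ell=O(\ln n)$ appears with probability at most $(2d/n)^\ell$; see~\cite{MWW} for $G_{n,d}$.
As $(2D)^{O(\beta_n)}=n^{o(1)}$, Markov's inequality gives \ref{G3}.

By \ref{G1}, it remains to show that \ref{G4} and \ref{G5} fail with $Q$-probability $e^{-\Omega(m)}$ when $o(m)$ is replaced by any fixed multiple of $m$.
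For \ref{G4}, use the Chernoff bound for each of the $4^n$ pairs of sets.
For \ref{G5}, fix a partition.
The expected number of two-edge paths with both ends in one part is at most $d^2n^{2/3}$.
So $r:=\lceil m/\sqrt d\rceil$ edge-disjoint such paths exist with probability at most $(d^2n^{2/3})^r/r!=n^{-(1/3-o(1))r}$.
There are at most $n^n$ partitions, and $n=o(r)$ and $m=o(r\ln n)$.
\end{proof}

\section{Upper bounds for the twin-width of sparse random graphs}\label{sec:upper}

We first define $\Psi$.
A \emph{shape} consists of a finite set $\Theta$ of \emph{types}, a positive integer $\tau$, and the following data for each $\theta\in\Theta$:
\begin{itemize}
\item a weight $x_\theta>0$, a finite set $A_\theta$ of indices, and a mass $a_i>0$ for each $i\in A_\theta$;
\item a time $t_\theta\in[\tau]$ and partitions $\Pi_\theta^0,\ldots,\Pi_\theta^\tau$ of $A_\theta$, each refining the next, such that $\Pi^0_\theta$ consists of singletons and $\Pi_\theta^t=\{A_\theta\}$ for $t\ge t_\theta$.
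\end{itemize}
We require the sets $A_\theta$ to be disjoint and $\sum_\theta x_\theta\sum_{i\in A_\theta}a_i=1$.
A \emph{block} for $(\theta,\theta')$ is a matrix $y\in\mathbb N^{A_\theta\times A_{\theta'}}$, and $y(X,X')$ is the sum of its entries in $X\times X'$.

The intended meaning is as follows.
We aim at width about $w$ and let $u:=w/d$.
The vertex set is divided into \emph{chunks}, about $x_\theta n/u$ of them of type $\theta$.
Such a chunk consists of one \emph{atom} of about $a_iu$ vertices for each $i\in A_\theta$, and its atoms are merged according to the partitions $\Pi^t_\theta$.
The block of two chunks records the numbers of edges between their atoms.

\medskip
\noindent\emph{Dense schemes.}
A \emph{dense scheme} is a shape with a \emph{density} $\rho>0$ and probability distributions $\nu_{\theta\theta'}$ on blocks, such that $\nu_{\theta\theta'}$ has mean $(\rho a_ia_j)_{i,j}$ and $\nu_{\theta'\theta}$ is its transpose.
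Its \emph{width} $\omega$ is the maximum of the masses $a_i$, the number $\frac1\rho\sum_\theta x_\theta$, and the \emph{loads}
\[
\frac1\rho\sum_{\theta'}x_{\theta'}\sum_{X'\in\Pi^{t-1}_{\theta'}}\nu_{\theta\theta'}\bigl(y(X,X')>0\bigr)\qquad(\theta\in\Theta,\ t\in[\tau],\ X\in\Pi_\theta^t).
\]
For $\alpha\in[0,1]^{A_\theta}$ and $\alpha'\in[0,1]^{A_{\theta'}}$, obtain $\nu_{\theta\theta'}^{\alpha,\alpha'}$ by keeping each unit in entry $(i,j)$ independently with probability $\alpha_i\alpha'_j$.
A \emph{sampler} $\pi$ is a family of finitely supported distributions $\pi_\theta$ on $[0,1]^{A_\theta}$.
With $\alpha\sim\pi_\theta$ and $\alpha'\sim\pi'_{\theta'}$ independent, let
\[
z(\pi):=\sum_\theta x_\theta\,\E\sum_{i\in A_\theta}\alpha_ia_i,\qquad
\cost(\pi,\pi'):=\frac1\rho\sum_{\theta,\theta'}x_\theta x_{\theta'}\,\E\KL\bigl(\nu^{\alpha,\alpha'}_{\theta\theta'}\,\big\|\,\Po((\rho\alpha_i\alpha'_ja_ia_j)_{i,j})\bigr).
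\]
The scheme is \emph{$\beta$-feasible} if $\cost(\pi,\pi)\le\beta z(\pi)$ for all $\pi$.
It is \emph{strongly $\beta$-feasible} if $\cost(\pi,\pi')\le\beta(z(\pi)+z(\pi'))/2$ for all $\pi,\pi'$.
For $0<\beta<\infty$, let
\[
\Psi(\beta):=e^{\beta/2}\inf\{\sqrt\rho\,\omega:\text{the dense scheme is $\beta$-feasible}\}.
\]

\noindent\emph{Sparse schemes.}
A \emph{sparse scheme} is a shape with measures $\mu_{\theta\theta'}$ on nonzero blocks, such that $\sum_y\mu_{\theta\theta'}(y)y_{ij}=x_\theta x_{\theta'}a_ia_j$ and $\mu_{\theta'\theta}$ is the transpose of $\mu_{\theta\theta'}$.
Its \emph{width} $\omega$ is the maximum of the masses $a_i$ and the \emph{loads}
\[
\frac1{x_\theta}\sum_{\theta':\,t_{\theta'}\ge t}\ \sum_{X'\in\Pi^{t-1}_{\theta'}}\mu_{\theta\theta'}\bigl(y(X,X')>0\bigr)\qquad(\theta\in\Theta,\ t\in[t_\theta],\ X\in\Pi_\theta^t).
\]
If $t_\theta\le t_{\theta'}$, then the \emph{pattern} $\chi(y)$ of a block records the set of $X'\in\Pi_{\theta'}^{t_\theta-1}$ with $y(A_\theta,X')>0$.
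If $t_{\theta'}\le t_\theta$, it records the corresponding set with the roles exchanged; for equal times it records both.
Let $\mu_{\theta\theta'}(\chi)$ be the measure of the blocks with pattern $\chi$.
The \emph{entropy} of the scheme is
\[
\Phi:=-1+\sum_{\theta,\theta'}\sum_y\mu_{\theta\theta'}(y)\ln\Bigl(\frac{\mu_{\theta\theta'}(\chi(y))}{\mu_{\theta\theta'}(y)}\prod_{i,j}\frac{(a_ia_j)^{y_{ij}}}{y_{ij}!}\Bigr).
\]
Equivalently, if $\mu_\chi$ is $\mu_{\theta\theta'}$ conditioned on the pattern $\chi$ and $\lambda:=(a_ia_j)_{i,j}$, then
\begin{equation}\label{eq:Phi}
\Phi=-1+\sum_{\theta,\theta',\chi}\mu_{\theta\theta'}(\chi)\bigl(\abs\lambda-\KL(\mu_\chi\|\Po(\lambda))\bigr).
\end{equation}
We let
\[
\kappa=\Psi(\infty):=\inf\{\omega e^{-\Phi/2}:\text{the sparse scheme has }\Phi>-\infty\}.
\]

Schemes with a single index show that both infima are finite.
For $s>0$, we may \emph{rescale} a scheme by replacing $a_i,x_\theta,\rho$ with $a_i/s,sx_\theta,s^2\rho$.
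This divides the width by $s$, subtracts $2\ln s$ from $\Phi$, and preserves feasibility.
So both infima may be restricted to schemes of width $1$.
The next lemma is proved in Appendix~\ref{app:schemes}.

\begin{lemma}\label{lem:schemes}
\begin{enumerate}[label=\rm(\roman*)]
\item The function $\Psi$ is continuous on $(0,\infty)$.
\item Suppose that there is a sparse scheme of width $1$ and entropy $\Phi>-\infty$, and let $\eps>0$.
For every sufficiently small $\rho$, there is a strongly $(\ln(1/\rho)-\Phi+\eps)$-feasible dense scheme of density $\rho$ and width at most $1$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:upper}
With high probability, $\stww(G^\circ)\le(\Psi(\beta)+o(1))w_*$.
\end{theorem}

\noindent\textbf{Overview.}
Suppose first that $\beta<\infty$.
For a fixed division into chunks, the blocks are Poisson.
The probability that they follow a dense scheme inside a set of $zn$ vertices is about $e^{-\cost\cdot m}$, and this set can be divided in about $e^{\beta zm}$ ways.
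Thus feasibility says that no set of vertices gives a first moment obstruction.
In Subsection~\ref{subsec:second}, we show that a suitable division then exists after a few edges are deleted.
In Subsection~\ref{subsec:finding}, we turn such a division into a partition sequence.

If $\beta=\infty$, there is much more entropy to spend.
In Subsection~\ref{subsec:frames}, we spend all but a bounded multiple of $m$ on a homomorphism to a sparse graph of small twin-width, and we lose only $o(m)$ in doing so.
The previous argument is then applied on top of this homomorphism.
Subsection~\ref{subsec:upper} combines these steps.

\subsection{Finding a contraction sequence}\label{subsec:finding}

A \emph{frame} is a partition of $[n]$ into \emph{classes} $V_1,\ldots,V_J$, possibly empty, together with a graph $H$ on $[J]$, with loops allowed, in which every vertex has exactly $hJ$ neighbors.
We require the following, uniformly over the frames under consideration.
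\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F1} Every class has size at most $(1+o(1))n/J$.
\item\label{F2} $hJ\to\infty$ and $\stww(H)\le4hJ$.
\item\label{F3} For every nonempty $B\subseteq[J]$, the average degree of $H[B]$ is at most $(\abs B/J+o(1))hJ$.
\end{enumerate}
A graph \emph{fits} the frame if the ends of each edge lie in adjacent classes.

In this subsection and the next, we fix a frame and a dense scheme of density $\rho$ and width at most $1$.
Let
\[
w:=\sqrt{\rho h\,dn},\qquad u:=w/d,\qquad R:=n/(Ju),\qquad\text{so that}\qquad hJR=w/\rho.
\]
We assume that $w=n^{1/2+o(1)}$ and that $\frac2d\ln R\to\beta'\in(0,\infty)$.
Then $R\to\infty$, and both $hJ$ and $R$ are $o(w)$.

Let $s_i:=\lfloor a_iu\rfloor$.
By \ref{F1}, there are integers $R_\theta=(1+o(1))x_\theta R$ such that, after adding isolated dummy vertices, each class $V_j$ is a disjoint union of sets $V_{j,i}$ of size $R_\theta s_i$, one for each $\theta\in\Theta$ and $i\in A_\theta$.
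We fix these sets.
A \emph{labeling} $\varphi$ divides each $V_{j,i}$ into atoms of size $s_i$, labeled by $[R_\theta]$.
The atoms with the same class, type, and label form a chunk.
The \emph{step-$t$ parts} are the unions of atoms given by $\Pi_\theta^t$ in each chunk.

A multigraph is \emph{$\xi$-tame} for $\varphi$ if every atom meets at most $(1+\xi)w$ edges and, for each $t\in[\tau]$, every step-$t$ part is adjacent to at most $(1+\xi)w$ step-$(t-1)$ parts in other chunks.
It is \emph{$\xi$-tame} if this holds for some $\varphi$.

\begin{lemma}\label{lem:clean}
For every $\eps>0$ there is $\xi>0$ such that the following holds.
If $F\in\cG$ fits the frame and becomes $\xi$-tame after a set $E_0$ of at most $2\xi m$ edges is deleted, then $\stww(F)\le(1+\eps)w$.
\end{lemma}
\begin{proof}
We discard the dummy vertices.
Let $\Lambda\ge1$ be a constant such that every chunk has at most $\Lambda u$ vertices.
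Let $\zeta:=\eps/4$.
Choose $0<\vartheta<\min\{1,\zeta/(3\Lambda)\}$ with $11\sqrt\vartheta/\rho\le\eps/2$, and let $\xi:=\zeta\vartheta/(2\Lambda)$.

Let $W$ be the union of the chunks meeting more than $\zeta w$ edges of $E_0$.
Then $\abs W\le\frac{4\xi m}{\zeta w}\Lambda u=\vartheta n$.
As long as some other chunk sends more than $\zeta w$ edges to $W$, add it to $W$.
Suppose that $\abs W$ exceeds $2\vartheta n$ at some point, and stop there.
At least $\vartheta n/(\Lambda u)$ chunks were added, so $W$ spans at least $\zeta\vartheta dn/\Lambda$ edges.
But $W$ spans at most $2\vartheta^2dn+o(m)$ edges by \ref{G4}, a contradiction.
So the process ends with $\abs W\le2\vartheta n$.
Call the chunks outside $W$ \emph{good}.

First merge the vertices of each atom in a good chunk.
The resulting parts meet at most $(1+\xi+\zeta)w$ edges.
Next, for $t=1,\ldots,\tau$, form the step-$t$ parts in all good chunks.
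During step $t$, each part of a good chunk lies inside a step-$t$ part and is a union of step-$(t-1)$ parts.
So its degree is at most $(1+\xi)w+2\zeta w+O(1)$, where $2\zeta w$ accounts for $E_0$ and for $W$.
Then merge the vertices of $W\cap V_j$ into at most $2\abs{W\cap V_j}/u+1\le3R$ \emph{groups} of size at most $w/D$, for each $j$.
These have degree at most $w$.

Let $B$ be the set of $j$ with $\abs{W\cap V_j}>\sqrt\vartheta\,n/J$, so that $\abs B\le2\sqrt\vartheta J$.
By \ref{F3}, we can order $B$ so that each element has at most $3\sqrt\vartheta\,hJ$ later neighbors in $B$.
Merge each class into a single part, treating the classes in $B$ first and in this order.
While a class is being merged, each of its parts is adjacent to at most
\begin{itemize}
\item $(1+o(1))hJR\sum_\theta x_\theta\le(1+o(1))w$ good chunks,
\item $hJ(2\sqrt\vartheta R+1)$ groups in classes outside $B$,
\item $3\sqrt\vartheta\,hJ\cdot3R$ groups in other unmerged classes of $B$, and
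\item $O(hJ+R)$ merged classes and parts of its own class.
\end{itemize}
The total is at most $(1+11\sqrt\vartheta/\rho+o(1))w\le(1+\eps)w$.
The remaining quotient is a subgraph of $H$, and $\stww(H)=o(w)$ by \ref{F2}.
\end{proof}

\subsection{Preliminaries for Lemma~\ref{lem:clean}}\label{subsec:second}

Let $Q_H$ be the distribution of the multigraph on $[n]$ in which the pairs of vertices in adjacent classes receive independent Poisson numbers of edges with mean $p/h$.
The next proof combines a second moment bound with concentration, in the manner of Frieze~\cite{Frieze}.

\begin{lemma}\label{lem:second}
Suppose that the scheme is strongly $\beta'$-feasible, or that it is $\beta'$-feasible and $h=1$.
For every $\xi\in(0,1)$ there is $c>0$ such that with $Q_H$-probability at least $1-e^{-cm}$, the multigraph becomes $\xi$-tame after at most $2\xi m$ edges are deleted.
\end{lemma}
\begin{proof}
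Let $Q_1$ be the Poisson multigraph on the vertex set including the dummy vertices, defined as follows.
If $j\ne j'$ are adjacent in $H$, then each pair in $V_{j,i}\times V_{j',i'}$ has mean $\rho a_ia_{i'}/(s_is_{i'})\ge p/h$.
All other pairs have no edges.
Under $Q_H$, the expected number of edges inside classes is $O(m/(hJ))=o(m)$, and the other edges can be coupled to form a subgraph of the $Q_1$-multigraph.
So it suffices to show that with $Q_1$-probability $1-e^{-\Omega(m)}$, deleting at most $\xi m$ edges makes the multigraph $\xi$-tame.

For a labeling $\varphi$, a \emph{cell} is a pair of atoms in distinct adjacent classes.
We consider the blocks of all pairs of chunks in distinct adjacent classes.
There are $K=O(n/u)$ atoms, each lies in $O(w)$ cells, and there are $\Theta(m)$ cells and blocks.
Under $Q_1$ the blocks are independent with distributions $\Po((\rho a_ia_j)_{i,j})$.
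Apply Lemma~\ref{lem:conc} to the least number of deletions needed, regarded as a function of the edges in each block of one fixed labeling.
It shows that it suffices to prove
\begin{equation}\label{eq:goal}
Q_1(\xi\text{-tame})\ge e^{-5\eps m}\qquad\text{for every fixed }\eps>0.
\end{equation}

\emph{Smoothing.}
Let $\nu=\nu_{\theta\theta'}$ have mean $\lambda$, and let $\nu_k$ be $\nu$ conditioned on $\abs y\le k$.
For small $r>0$ and then large $k$, replace $\nu$ by $(1-r)\nu_k+r\sigma$.
Here $\sigma$ is obtained from $\Po(\lambda)$ by moving probability between the zero block and the blocks with $\abs y=1$, so that the mixture has mean exactly $\lambda$.
For large $k$, the density of $\sigma$ with respect to $\Po(\lambda)$ lies in $[1/2,2]$.
Feasibility gives $\KL(\nu\|\Po(\lambda))<\infty$.
Hence, by convexity and the lower bound for mixtures, the replacement increases $\KL(\nu^{\alpha,\alpha'}\|\cdot)$ by an arbitrarily small amount, uniformly in $\alpha,\alpha'$.
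We may therefore assume that each $\nu_{\theta\theta'}$ has a density $f_{\theta\theta'}$ with respect to $\Po(\lambda)$ that is bounded above and away from $0$.
The price is that the loads are only at most $1+\xi/2$, and that the feasibility inequalities hold with an extra term $+\eps$.
Below, implied constants may depend on the smoothed scheme, but not on a small constant $\eta$ to be chosen.

\emph{The planted model.}
Let $L_\varphi$ be the product of $f_{\theta\theta'}(y)$ over all blocks $y$ of $\varphi$, and let $P_\varphi:=L_\varphi Q_1$.
Under $P_\varphi$ the blocks are independent with distributions $\nu_{\theta\theta'}$, and given the blocks, the edges are independent and uniform in their cells.
For a set $S$ of vertices, let $L_\varphi^S$ be the conditional $Q_1$-expectation of $L_\varphi$ given the edges inside $S$.
It is the product of the densities of the distributions $\nu_{\theta\theta'}^{\alpha,\alpha'}$, where $\alpha,\alpha'$ list the proportions of $S$ in the atoms of the two chunks.
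These densities are also bounded above and away from $0$.

\begin{claim}\label{cl:1}
With high $P_\varphi$-probability, the multigraph is $\xi$-tame for $\varphi$ and $L^S_\varphi\le R^{\abs S}e^{2\eps m}$ for all $S$.
\end{claim}
\begin{proof}
Each quantity in the definition of tameness is a sum over $O(w)$ independent blocks, and has mean at most $(1+\xi/2+o(1))w$.
So tameness follows from Lemma~\ref{lem:conc} and the union bound.

Fix $S$, and let the sampler $\pi_j$ be the empirical distribution of the vectors $\alpha$ over the chunks of each type in class $j$.
Then $\abs S=\frac nJ\sum_jz(\pi_j)+o(n)$.
Summing over ordered adjacent pairs $(j,j')$, we get
\[
\E_{P_\varphi}[\ln L_\varphi^S]\le\frac{\rho R^2}2\sum_{(j,j')}\cost(\pi_j,\pi_{j'})+o(m)\le\frac{\rho R^2hJ}2\sum_j\bigl(\beta'z(\pi_j)+\eps\bigr)+o(m).
\]
The second inequality is immediate from strong feasibility.
If $h=1$, it follows from feasibility applied to the average of the $\pi_j$.
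Since $\rho R^2hJ=dn/J$, the right side is $\abs S\ln R+\eps m+o(m)$.
Now apply Lemma~\ref{lem:conc} and take the union bound over the $e^{O(n)}$ sets $S$.
\end{proof}

\emph{Two labelings.}
For labelings $\varphi,\varphi'$, let $S_0(\varphi,\varphi')$ be the set of vertices whose $\varphi$-atom and $\varphi'$-atom have at least $\eta^8u$ common vertices.
Call $S$ \emph{admissible} if for every $\varphi$-atom $X$, each of $X\cap S$ and $X\setminus S$ is empty or has at least $\eta u$ vertices.
We call the nonempty ones \emph{subatoms}.
Every set is contained in an admissible set with only $O(\eta n)$ more vertices.

Let $S\supseteq S_0(\varphi,\varphi')$ be admissible.
Let $\mathcal F_S$ record the edges inside $S$ and the number of edges between each pair of subatoms.
Under $P_\varphi$ and given $\mathcal F_S$, the edges not inside $S$ are independent and uniform in their pairs of subatoms.
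Each has an end outside $S$, so it lies in a given $\varphi'$-cell with probability at most $\eta^7$.
For a $\varphi'$-cell $c$, let $\sigma_c$ be the conditional expected number of these edges in $c$.
Let $\lambda_c$ be their expected number under $Q_1$.
Let $Y_S$ be the maximum of $\sum_c\abs{\sigma_c-\lambda_c}$ over all $\varphi'$ with $S_0(\varphi,\varphi')\subseteq S$.

\begin{claim}\label{cl:2}
With high $P_\varphi$-probability, $Y_S=O(\eta m)$ for all admissible $S$.
\end{claim}
\begin{proof}
Let $\Xi$ be the matrix indexed by subatoms whose entries are the edge counts minus their means, except that the entry is $0$ if both subatoms lie in $S$.
The means are the same under $P_\varphi$ and $Q_1$.
Let $A_{XX'}:=\abs{X\cap X'}/\abs X$ for a subatom $X$ and a $\varphi'$-atom $X'$.
Then the numbers $\sigma_c-\lambda_c$ are the entries of $A^{\mathsf T}\Xi A$.
Write $A=A_1+A_0$, where $A_1$ consists of the rows of subatoms in $S$.
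Then
\[
A^{\mathsf T}\Xi A=A_0^{\mathsf T}\Xi A+A_1^{\mathsf T}\Xi A_0.
\]
Let $\norm\cdot_q$ be the Schatten $q$-norm.
The row sums of $A$ are $1$ and its column sums are at most $1/\eta$.
So $A$, $A_0$, and $A_1$ have operator norm at most $\eta^{-1/2}$.
Also $\norm{A_0}_2^2\le2K\eta^7$, and so $\norm{A_0}_4^4\le2K\eta^6$.
By H\"older's inequality, for all $\varphi'$ under consideration,
\[
\norm{A^{\mathsf T}\Xi A}_2\le2\eta^{-1/2}\norm{A_0}_4\norm\Xi_4=O(\eta K^{1/4})\norm\Xi_4.
\]
A term of $\operatorname{tr}\Xi^4$ has mean zero unless it uses each of its blocks at least twice.
Hence $\E\norm\Xi_4^4=O(Kw^2)$.
Since $Kw=O(m)$ and there are $O(m)$ cells, the Cauchy--Schwarz inequality gives $\E[Y_S]=O(\eta m)$.
Resampling the edges of one block changes $Y_S$ by at most the number of old and new edges in it.
Lemma~\ref{lem:conc} and the union bound over $S$ prove the claim.
\end{proof}

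Suppose that $Y_S=O(\eta m)$.
Then the number of edges not inside $S$ is $\sum_c\sigma_c=O(m)$.
By Lemma~\ref{lem:balls}, when we bound $\E_{P_\varphi}[L_{\varphi'}\mid\mathcal F_S]$, we may replace their counts in the $\varphi'$-cells by independent Poisson variables with means $\sigma_c+\eta$, at the cost of a factor $e^{O(\sqrt\eta m)}$.
With means $\lambda_c$ instead, the expectation of $L_{\varphi'}$ would be exactly $L_{\varphi'}^S$.
Changing a Poisson mean by $s$ changes the distribution by at most $s$ in total variation, and the densities are bounded above and away from $0$.
Comparing the two products block by block gives
\begin{equation}\label{eq:indep}
\E_{P_\varphi}[L_{\varphi'}\mid\mathcal F_S]\le L^S_{\varphi'}\exp\bigl(O(\sqrt\eta m+Y_S+\eta m)\bigr)=L^S_{\varphi'}\,e^{O(\sqrt\eta m)}.
\end{equation}

\emph{The second moment.}
Let $I_\varphi$ be the indicator of the events in Claims~\ref{cl:1} and~\ref{cl:2}, and let $Z$ be the average of $L_\varphi I_\varphi$ over all labelings.
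Then $\E_{Q_1}[Z]\to1$.
Given $\varphi,\varphi'$, choose an admissible $S\supseteq S_0:=S_0(\varphi,\varphi')$ with $\abs S\le\abs{S_0}+O(\eta n)$.
We have $I_{\varphi'}\le R^{\abs S}e^{2\eps m}/L^S_{\varphi'}$ and $\ln R=O(d)$.
So \eqref{eq:indep} shows that for small enough $\eta$,
\[
\E_{Q_1}[L_\varphi I_\varphi L_{\varphi'}I_{\varphi'}]\le R^{\abs S}e^{2\eps m+O(\sqrt\eta m)}\le R^{\abs{S_0}}e^{3\eps m}.
\]
Fix $\varphi$ and a set $S_0$.
We claim that at most a proportion $R^{-\abs{S_0}}e^{o(m)}$ of all $\varphi'$ have $S_0(\varphi,\varphi')=S_0$.
Indeed, each $\varphi$-atom shares $\eta^8u$ vertices with at most $\eta^{-8}$ atoms of $\varphi'$, and the labels of all these atoms can be listed in $e^{O(\eta^{-8}K\ln R)}=e^{o(m)}$ ways.
After that, each vertex of $S_0$ has at most $\eta^{-8}$ possible labels, and each other vertex has $O(R)$.
In total there are $R^{n'}e^{O(n)}$ labelings, where $n'$ is the number of vertices including the dummies, so the claim follows.

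Summing over $S_0$ gives $\E_{Q_1}[Z^2]\le e^{4\eps m}$.
By the Cauchy--Schwarz inequality, $Q_1(Z>0)\ge e^{-5\eps m}$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Finding a frame}\label{subsec:frames}

We now construct frames without wasting entropy.
Each vertex stores the bits sent by its neighbors as the solution of a linear system, a device from retrieval data structures~\cite{DP}.
This saves us from recording which neighbor sent which bit.

\begin{lemma}\label{lem:frames}
Let $T$ be an integer with $1\le T\le\beta_n$ and $2^{DT}\le n^{2/3}$.
There is a family of at most $4^{Tm}e^{o(m)}$ frames, each with $h=4^{-T}$ and $\ln J=dT\ln2+o(d)$, such that every $F\in\cG$ fits one of them.
\end{lemma}
\begin{proof}
We use $D^2+1$ colors.
For each $k\in[D^2]$ and each color $c$, fix vectors $g_k(c),g'_k(c)\in\mathbb F_2^D$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
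\item For each $k$, the spaces $\operatorname{span}\{g_k(c),g_k'(c)\}$ are two-dimensional and pairwise meet only in $0$.
\item For every set of $D$ colors, there is $k$ such that their vectors $g_k(c)$ form a basis.
\end{enumerate}
To see that this is possible, choose the vectors at random, conditioned on (a).
For one $k$, property (a) has probability $1-o(1)$, and a given set of colors yields a basis with probability more than $1/4$.
So (b) fails with probability at most $(D^2+1)^D(4/5)^{D^2}<1$.

\emph{The classes.}
Given $F\in\cG$, attach infinite trees to its vertices to make it $D$-regular.
Color this graph greedily with $D^2-D+1$ colors so that vertices with a common neighbor have distinct colors.
Using $D$ more colors, ensure that each color appears on at most $\lceil n/D\rceil$ vertices of $F$.
Let $c(v)$ be the color of $v$, and let $k(v)$ be given by (b) for the colors of its neighbors.
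Cut each set of vertices of $F$ with the same pair $(c,k)$ into \emph{pieces} of size $\lfloor n/D^5\rfloor$ and at most one smaller piece.
There are $P=(1+o(1))D^5$ pieces, and $O(P/D)$ of them have any given color.

Give each vertex $v$ an independent uniform \emph{seed} $s(v)\in\mathbb F_2$.
For $t\in[T]$, define a bit $b_t(v',v)$ for each ordered pair of adjacent vertices, and a vector $f_t(v)\in\mathbb F_2^D$ for each vertex, by
\begin{gather*}
b_1(v',v):=s(v'),\qquad b_{t+1}(v',v):=\langle f_t(v'),g'_{k(v')}(c(v))\rangle,\\
\langle f_t(v),g_{k(v)}(c(v'))\rangle=b_t(v',v)\quad\text{for all neighbors $v'$ of $v$}.
\end{gather*}
The last system has a unique solution.
The class of a vertex $v$ of $F$ consists of its piece and its \emph{label} $(s(v),f_1(v),\ldots,f_T(v))$.
Thus $J=2^{1+DT}P$.

\emph{The graph $H$.}
Let $\sigma,\sigma'$ be pieces with pairs $(c,k)$ and $(c',k')$.
For a label $\ell=(s,f_1,\ldots,f_T)$, let
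\[
\operatorname{in}_{\sigma\sigma'}(\ell):=(\langle f_t,g_k(c')\rangle)_{t\in[T]},\qquad
\operatorname{out}_{\sigma\sigma'}(\ell):=(s,\langle f_1,g'_k(c')\rangle,\ldots,\langle f_{T-1},g'_k(c')\rangle).
\]
Join $(\sigma,\ell)$ and $(\sigma',\ell')$ in $H$ if $\Gamma\ell=\Gamma'\ell'$, where
\[
\Gamma:=(\operatorname{in}_{\sigma\sigma'},\operatorname{out}_{\sigma\sigma'})\quad\text{and}\quad\Gamma':=(\operatorname{out}_{\sigma'\sigma},\operatorname{in}_{\sigma'\sigma}).
\]
This relation is symmetric, and $F$ fits it by construction.
By (a), the linear maps $\Gamma$ and $\Gamma'$ are onto $\mathbb F_2^{2T}$.
So $H$ is regular with $h=4^{-T}$.
The frame is determined by the class of each vertex and the pair $(c,k)$ of each piece.
By \ref{G2}, we have $\ln J=dT\ln2+o(d)$, and the number of possibilities is $4^{Tm}e^{o(m)}$.
It remains to check \ref{F1}--\ref{F3}.

\ref{F1}
Let $v$ be a vertex whose ball of radius $T$ induces a tree, and let $v'$ be a neighbor.
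The bit $b_t(v',v)$ is a linear function of the seeds within distance $t-1$ of $v'$.
We claim that it involves a seed at distance exactly $t$ from $v$ in the branch of $v'$.
This is clear for $t=1$.
By (a), $g'_{k(v')}(c(v))$ is not a multiple of $g_{k(v')}(c(v))$.
So $b_{t+1}(v',v)$ is a sum of bits $b_t(v'',v')$ in which some $v''\ne v$ occurs.
By induction along the tree, this term involves a seed at distance $t$ from $v'$ in the branch of $v''$.
No other term can involve that seed, which proves the claim.

The seed found for $b_t(v',v)$ is not involved in $s(v)$ or in any other $b_{t'}(v'',v)$ with $t'\le t$.
Hence $s(v)$ and the $DT$ bits $b_t(v',v)$ are linearly independent, and the label of $v$ is uniform.
Labels of vertices at distance more than $2T$ are independent, and $D^{2T+1}=n^{o(1)}$.
So each piece splits into $n^{o(1)}$ sets with mutually independent labels.
Apply the Chernoff bound to each of them.
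Since $n/J\ge n^{1/4}$ and \ref{G3} has only $n^{1/10}$ exceptions, \ref{F1} holds for some choice of the seeds.

\ref{F2}
Let $H_t$ be defined like $H$, with $t$ in place of $T$.
It has degree $2^{1+(D-2)t}P$, and forgetting $f_t$ maps edges of $H_t$ to edges of $H_{t-1}$.
While the fibers of this map are being merged, every part has degree at most $2^D\cdot2^{1+(D-2)(t-1)}P\le4hJ$.
Finally, $H_0$ has only $2P\le hJ$ vertices.

\ref{F3}
Let $\phi_\sigma$ be the indicator of $B$ on the labels of the piece $\sigma$.
Let $\vartheta_\sigma$ be its mean, and let $\vartheta:=\abs B/J$.
The proportion of adjacent pairs between $\sigma$ and $\sigma'$ with both ends in $B$ is, in terms of Fourier coefficients,
\[
\sum_{y\in\mathbb F_2^{2T}}\widehat{\phi_\sigma}(\Gamma^{\mathsf T}y)\,\widehat{\phi_{\sigma'}}(\Gamma'^{\mathsf T}y).
\]
If $y\ne0$, then at least one of the two frequencies is nonzero on one of the vectors $f_t$.
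Let $E_{\sigma\sigma'}$ be the Fourier weight of $\phi_\sigma$ on the frequencies of this kind in the image of $\Gamma^{\mathsf T}$.
The sum is then at most $\vartheta_\sigma\vartheta_{\sigma'}+\sqrt{E_{\sigma\sigma'}\vartheta_{\sigma'}}+\sqrt{\vartheta_\sigma E_{\sigma'\sigma}}$.
By (a), such a frequency determines the color of $\sigma'$.
So the average of $E_{\sigma\sigma'}$ over $\sigma'$ is $O(\vartheta_\sigma/D)$.
Averaging over $\sigma,\sigma'$ and using the Cauchy--Schwarz inequality gives $\vartheta^2+O(D^{-1/2})\vartheta$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{subsec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $\eps>0$.

\medskip
\noindent\textbf{Case I.} $\beta<\infty$.

Take a $\beta$-feasible dense scheme of width $1$ with $e^{\beta/2}\sqrt\rho\le\Psi(\beta)+\eps$.
Use the frame with $J=\lceil d\rceil$ nearly equal classes in which all pairs of classes are adjacent and every class has a loop.
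Then $h=1$, $Q_H=Q$, $w=\sqrt{\rho dn}$, and $\frac2d\ln R\to\beta$.
By Lemmas~\ref{lem:clean} and~\ref{lem:second} and \ref{G1}, with high probability
\[
\stww(G^\circ)\le(1+\eps)w\le(1+\eps)(\Psi(\beta)+\eps+o(1))w_*.
\]

\noindent\textbf{Case II.} $\beta=\infty$.

Take a sparse scheme of width $1$ with $e^{-\Phi/2}\le\kappa+\eps$, and let $w_0:=e^{(\eps-\Phi)/2}w_*$.
Let $\rho_0$ be small enough for Lemma~\ref{lem:schemes}(ii), and let $T$ be the largest integer with $4^Tw_0^2/(dn)\le\rho_0$.
Then $T=(1+o(1))\beta_n/\ln4$, so Lemma~\ref{lem:frames} applies.
It suffices to argue along subsequences, so we may assume that $4^Tw_0^2/(dn)\to\rho\in[\rho_0/4,\rho_0]$.
Take the dense scheme of density $\rho$ from Lemma~\ref{lem:schemes}(ii).
For each frame from Lemma~\ref{lem:frames}, we have $w=(1+o(1))w_0$, and \eqref{eq:key} gives
\[
\frac2d\ln R=\frac2d\ln\frac{dn}w-T\ln4+o(1)=\frac2d\ln\frac{dn}w+\ln\frac{w^2}{\rho\,dn}+o(1)\to\ln\frac1\rho-\Phi+\eps.
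\]
Let $\cA$ be the set of $F\in\cG$ with $\stww(F)>(1+\eps)w$.
By Lemmas~\ref{lem:clean} and~\ref{lem:second}, there is $c>0$ such that $Q_H(\cA)\le e^{-cm}$ for each frame.
The expected number of edges under $Q_H$ is at most $m+o(m)$ by \ref{F1}.
So by \ref{G2}, every $F\in\cG$ that fits the frame satisfies
\[
Q(F)\le h^{e(F)}e^{o(m)}Q_H(F)=4^{-Tm}e^{o(m)}Q_H(F).
\]
Summing over the $4^{Tm}e^{o(m)}$ frames gives $Q(\cA)\le e^{-cm+o(m)}$.
By \ref{G1}, with high probability $\stww(G^\circ)\le(1+\eps)e^{\eps/2}(\kappa+\eps+o(1))w_*$.

\medskip
In both cases, letting $\eps\to0$ completes the proof.
\end{proof}

\section{Lower bounds for the twin-width of sparse random graphs}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is an absolute constant $\gamma_0>0$ such that the following holds.
If $\gamma>0$ is a constant and $\Pr[\stww(G^\circ)\le\gamma w_*]$ does not tend to $0$, then $\gamma\ge\max\{\gamma_0,\kappa,\Psi(\beta)\}$.
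\end{theorem}

\noindent\textbf{Overview.}
A partition sequence may contain parts of very different sizes, so we first simplify it.
We replace the small parts by atoms, and we set parts aside as chunks when they become large.
Each chunk is then described by a bounded amount of data, while the structure above the chunks carries little entropy.
The limiting statistics of the blocks form a sparse scheme, and a first moment bound shows that its entropy is large.
If $\beta<\infty$, the same statistics also form a dense scheme.
Its feasibility follows from first moment bounds for induced subgraphs.

\medskip
Throughout this section, we pass to a subsequence on which the probability in Theorem~\ref{thm:lower} is bounded away from $0$.
We fix constants $0<\delta\le1/10$ and $L\ge1$, and let
\[
w:=\gamma w_*,\qquad w':=(1+8\delta)w,\qquad u:=w/d,\qquad M:=n/u,\qquad\rho_n:=pu^2=w^2/(dn).
\]
Note that $u$ and $M$ are $n^{1/2+o(1)}$ and that $Mw=dn$.

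\subsection{Simplifying a partition sequence}

Let $F\in\cG$ with $\stww(F)\le w$.

\begin{lemma}\label{lem:atoms}
There is a partition of $V(F)$ into atoms with sizes in $[\delta u,4\delta u)$ such that the quotient of $F$ by the atoms has sparse twin-width at most $w'$.
\end{lemma}
\begin{proof}
The parts of an optimal partition sequence form a binary tree.
Let $s:=\delta u$.
Call a part \emph{heavy} if it has at least $s$ vertices, and \emph{light} otherwise.
The heavy parts form a subtree, and its leaves have size less than $2s$.
Divide this subtree into \emph{spines}.
A spine is a maximal chain $X_0\subset X_1\subset\cdots\subset X_r$ such that $X_0$ has zero or two heavy children, and each later $X_i$ is obtained from $X_{i-1}$ by adding a light part.
Along each spine, group these light parts in order into \emph{batches} with sizes in $[s,2s)$, leaving a final \emph{remainder} of size less than $s$.

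If $X_0$ is a heavy leaf, attach the remainder to $X_0$.
Otherwise attach it to the leftmost heavy leaf below the right child of $X_0$.
Each leaf receives at most two remainders.
The atoms are the batches and the heavy leaves together with their remainders.

The \emph{anchor} of an atom is its heavy leaf or, for a batch, the first part of the spine that meets it.
A heavy part meets an atom if and only if it contains its anchor.
At each moment of the sequence, replace each heavy part $X$ by the union $X^+$ of the atoms meeting it, and let every other atom be a part.
The sets $X^+$ are disjoint, and every light part lies in one atom.
So this gives a partition sequence of the atoms, with repetitions, that is coarser than the original one at every moment.

The set $X^+\setminus X$ is covered by one batch, the remainder of the spine of $X$, and one remainder attached to the leftmost heavy leaf of $X$.
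So it has fewer than $4s$ vertices.
As $\Delta(F)\le2d$, the degree of $X^+$ is at most $w+8sd=w'$.
A single atom has degree at most $8sd\le w$.
\end{proof}

We run the resulting sequence on the atoms, and keep an \emph{active set} in each part.
Initially each atom is its own active set.
When two parts merge, we unite their active sets.
If the union has at least $Lu$ vertices, we declare it a \emph{chunk} and make the active set empty.
The last active set, if nonempty, is also declared a chunk.
There are at most $M/L+1$ chunks, each of size less than $2Lu$.
At every moment, an active set or a chunk being declared is adjacent to at most $w'$ other active sets.

The \emph{chunk graph} is the quotient of $F$ by the chunks, numbered in any order.
The next lemma is a multiscale version of the degeneracy argument of~\cite{HNST}.

\begin{lemma}\label{lem:count}
The chunk graph has at most $2dn/L$ edges.
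As $F$ varies, there are at most $e^{O(m/L)+o(m)}$ possible chunk graphs, where the constant in $O(m/L)$ is absolute.
\end{lemma}
\begin{proof}
We define chunks of levels $k=1,2,\ldots$ with thresholds $s_k:=4^{k-1}Lu$.
The chunks above have level $1$.
Each part carries a pending set of each level, and its pending set of level $1$ is its active set.
When two parts merge, we unite their pending sets at each level.
Then, for $k=1,2,\ldots$ in turn, if the pending set of level $k$ has at least $s_k$ vertices, we declare it a level-$k$ chunk and move it into the pending set of level $k+1$.
At the end, we do the same with the remaining nonempty pending sets, stopping at the first level with $s_k>n$.

By induction, a level-$k$ chunk has fewer than $3s_k$ vertices.
So for $k\ge2$, it consists of at most $13$ chunks of level $k-1$.
There are at most $n/s_k+1$ level-$k$ chunks.
When one of them is declared, every vertex not yet in a level-$k$ chunk lies in a pending set of level at most $k$.
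Each such pending set will end up inside a single level-$k$ chunk.
So the new chunk is adjacent to at most $k(w'+1)$ later chunks of its level.

Hence the quotient by the level-$k$ chunks has at most $e_k:=k(w'+1)(n/s_k+1)$ edges.
We have $e_1\le2dn/L$ and $\sum_ke_k=O(dn/L)+O(w\ln^2n)$.
There are $e^{O(M\ln M)}=e^{o(m)}$ ways to nest the levels.
Given the nesting and the quotient at level $k+1$, there are $e^{O(e_{k+1})}$ possible quotients at level $k$.
Multiplying over $k$ proves the lemma.
\end{proof}

Let $\eta:=\delta/(4L^2)$.
Divide the fewer than $M/\delta$ merges into a fixed number $\tau$ of consecutive intervals, each with at most $\eta M$ merges.
For a chunk $Z$, let $t_Z$ be the interval in which it is declared.
For $0\le t<t_Z$, let $\Pi^t_Z$ be its partition into active sets after $t$ intervals, and for $t\ge t_Z$, let $\Pi_Z^t:=\{Z\}$.
Let $U_t$ be the union of the active sets produced in interval $t$, including those declared as chunks.
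Then $\abs{U_t}\le2L\eta n$.
A part of $\Pi^{t-1}_{Z'}$ with $t_{Z'}\ge t$ either lies in $U_t$ or is an active set throughout interval $t$.
Therefore, for $t\le t_Z$ and $X\in\Pi^t_Z$,
\begin{equation}\label{eq:load}
\abs{\{(Z',X'):Z'\ne Z,\ t_{Z'}\ge t,\ X'\in\Pi_{Z'}^{t-1},\ e(X,X')>0\}}\le w'+e(X,U_t).
\end{equation}

Order the atoms of each chunk.
The \emph{type} of a chunk $Z$ records $t_Z$, the partitions $\Pi_Z^t$, and for each atom the least power $a_i^+$ of $1+\delta$ such that the atom has at most $a_i^+u$ vertices.
The number of possible types depends only on $\delta$ and $L$.

The \emph{profile} of $F$ records the number of chunks of each type, the total size of the atoms with each index, and the number of ordered pairs of distinct chunks with given types and a given nonzero block.
There are only $e^{o(m)}$ profiles.
Indeed, for fixed $k$, the numbers of blocks with $\abs y\le k$ have polynomially many possibilities.
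The other blocks number $O(m/k)$ and have total sum $O(m)$, so they can be listed in $e^{O(m\ln k/k)}$ ways.

By \ref{G1}, there is thus a family $\cA\subseteq\cG$ of graphs with a common profile such that
\begin{equation}\label{eq:large}
Q(\cA)\ge e^{-o(m)}.
\end{equation}
Let $\mu^{(n)}_{\theta\theta'}(y)$ be the number of ordered pairs of chunks with types $\theta,\theta'$ and block $y\neq0$, divided by $dn$.
Passing to a subsequence, we may assume that the number of chunks of type $\theta$ is $(x_\theta+o(1))M$, that the atoms with index $i$ have average size $(a_i+o(1))u$, and that $\mu^{(n)}_{\theta\theta'}\to\mu_{\theta\theta'}$ pointwise.
In the limit, we drop the types with $x_\theta=0$.
This gives a shape with $a_i\le4\delta$, $a_i\le a_i^+\le(1+\delta)a_i$, and $\sum_\theta x_\theta\le1/L$.

\subsection{When {\boldmath$d=o(\ln n)$}}

The following lemma settles this case.
It holds for all $\beta\in(0,\infty]$, and we use it again in the next subsection.

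\begin{lemma}\label{lem:sparse}
The measures $\mu_{\theta\theta'}$ form a sparse scheme of width at most $1+9\delta$ and entropy
\[
\Phi\ge-2\ln\gamma-2\delta-C\ln(2L/\delta)/L,
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
We bound $Q(\cA)$ by describing its members.
The atoms, chunks, and types can be chosen in $(M/\delta)^ne^{O(M\ln M)}=M^ne^{o(m)}$ ways.

Next we choose the chunk graph and the pattern of each nonzero block.
Apply \eqref{eq:load} with $X=Z$ and $t=t_Z$, and sum over $Z$.
By \ref{G4}, the patterns together list at most
\[
(M/L+1)w'+2L\eta\,dn+o(m)\le2dn/L
\]
parts.
Once the chunk graph is known, these are chosen from $O(dn/\delta)$ candidates.
By Lemmas~\ref{lem:count}, the chunk graph and the patterns have at most $e^{\eps m+o(m)}$ possibilities, where $\eps:=C\ln(2L/\delta)/L$.

Then we choose the nonzero blocks.
Orient each pair of chunks by a fixed rule, and group the pairs by their types and pattern.
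There are $e^{o(m)}$ choices for the empirical distributions in these groups, and a group of $k$ pairs with empirical distribution $\hat\nu$ can be filled in at most $e^{k\Ent(\hat\nu)}$ ways.
Passing from oriented pairs to all ordered pairs can only increase the entropy, by concavity.

Finally we choose the edges, each with weight $p$.
An entry $y_{ij}$ of a block contributes at most $(\rho_na_i^+a_j^+)^{y_{ij}}/y_{ij}!$.
If $r$ edges lie inside chunks, they contribute at most $(2Lpun)^r/r!\le\rho_n^re^{2LM}=\rho_n^re^{o(m)}$.
By \ref{G2}, $\rho_n^{e(F)}=\rho_n^me^{o(m)}$.
Altogether, using \eqref{eq:key},
\[
Q(\cA)\le M^n\rho_n^m\exp\bigl((\Phi_n^++\eps+o(1))m\bigr)=\exp\bigl((2\ln\gamma+\Phi_n^++\eps+o(1))m\bigr),
\]
where $\Phi_n^+$ is the expression \eqref{eq:Phi} with $\mu^{(n)}$ and $a_i^+$ in place of $\mu$ and $a_i$.
So \eqref{eq:large} gives
\begin{equation}\label{eq:Phin}
\Phi_n^+\ge-2\ln\gamma-\eps-o(1).
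\end{equation}

Each term of \eqref{eq:Phi} for $\Phi_n^+$ is bounded above.
Hence \eqref{eq:Phin} and Lemma~\ref{lem:poisson}(iii) show that $\sum_y\mu^{(n)}_{\theta\theta'}(y)\abs y\ln\abs y$ is bounded.
So the total masses and the first moments of $\mu^{(n)}_{\theta\theta'}$ converge to those of $\mu_{\theta\theta'}$.

Only $o(m)$ edges lie inside chunks.
To see this, group the chunks into $k$ sets of nearly equal size, apply \ref{G4} to each, and let $k\to\infty$.
Now \ref{G4}, applied to the unions of the atoms with indices $i$ and $j$, gives $\sum_y\mu_{\theta\theta'}(y)y_{ij}=x_\theta x_{\theta'}a_ia_j$.
It also shows that the dropped types carry no mass.
Thus we have a sparse scheme.

By lower semicontinuity, \eqref{eq:Phin} passes to the limit.
Replacing $a_i^+$ by $a_i$ then lowers the entropy by at most $2\ln(1+\delta)\le2\delta$.
For the loads, fix a type $\theta$ and a part of $\Pi_\theta^t$, and average \eqref{eq:load} over the chunks of type $\theta$.
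By \ref{G4}, the average of $e(X,U_t)$ is at most $2L\cdot2L\eta w+o(w)=\delta w+o(w)$.
So every load is at most $1+9\delta$.
\end{proof}

\subsection{When {\boldmath$d=\Theta(\ln n)$}}

Suppose that $\beta<\infty$, so that $\rho_n\to\rho:=\gamma^2e^{-\beta}$.
There are $(x_\theta x_{\theta'}+o(1))dn/\rho$ ordered pairs of chunks of types $\theta,\theta'$.
So the block of a uniformly random such pair has a limiting distribution $\nu_{\theta\theta'}$, given by $\nu_{\theta\theta'}(y)=\rho\mu_{\theta\theta'}(y)/(x_\theta x_{\theta'})$ for $y\ne0$.

\begin{lemma}\label{lem:dense}
The distributions $\nu_{\theta\theta'}$ form a $(\beta+3\delta)$-feasible dense scheme of density $\rho$ and width at most $1+9\delta+1/(L\rho)$.
\end{lemma}
\begin{proof}
The means are correct by Lemma~\ref{lem:sparse}.
For $t\le t_\theta$, the dense load exceeds the sparse load only by the terms with $t_{\theta'}<t$.
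These sum to at most $\sum_{\theta'}x_{\theta'}/\rho\le1/(L\rho)$.
For $t>t_\theta$, the load is at most the load at time $t_\theta$.
This bounds the width.

Fix a sampler $\pi$, and let $z:=z(\pi)$ and $F\in\cA$.
Give each chunk of type $\theta$ an independent \emph{mark} $\alpha\sim\pi_\theta$, and give mark $0$ to the chunks of dropped types.
From the atom $X$ with index $i$, choose a uniformly random subset of size $\lfloor\alpha_i\abs X\rfloor$.
Let $S$ be the union of these subsets.

By \ref{G5}, in all but a proportion $o(1)$ of the blocks, the edges have pairwise distinct ends.
As $u\to\infty$, the edges of such a block of bounded size lie inside $S$ asymptotically independently, with probabilities $\alpha_i\alpha_j'$.
Disjoint pairs of chunks behave independently.
So by Chebyshev's inequality, we can choose the marks and $S$ with the following properties, uniformly in $F$.
We have $\abs S=(z+o(1))n$, the marks have the prescribed frequencies up to $o(1)$, and the blocks of $F[S]$ with given types and marks have an empirical distribution tending to $\nu_{\theta\theta'}^{\alpha,\alpha'}$.

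The set $S$, its atoms and chunks, and their types and marks can be chosen in at most $M^{\abs S}e^{o(m)}=e^{\beta zm+o(m)}$ ways.
The empirical distributions can be chosen in $e^{o(m)}$ ways.
Fix these choices.
Under $Q$, the entries of the blocks are independent Poisson variables.
The mean $\lambda$ of an entry satisfies $\lambda\le\lambda^+\le(1+\delta)^2\lambda+o(1)$, where $\lambda^+:=\rho_n\alpha_i\alpha'_ja_i^+a_j^+$.
The probability of the value $y$ is at most $e^{\lambda^+-\lambda}$ times its probability under $\Po(\lambda^+)$, and the differences $\lambda^+-\lambda$ sum to at most $3\delta z^2m+o(m)$.

Apart from these factors, $k$ blocks have a given empirical distribution $\hat\nu$ with probability at most $\exp(-k\KL(\hat\nu\|\Po((\lambda^+))))$, where $(\lambda^+)$ is the matrix of the upper bounds.
Lower semicontinuity, convexity, and Lemma~\ref{lem:poisson}(i) now give
\[
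Q(\cA)\le\exp\bigl((\beta z+3\delta z^2-\cost(\pi,\pi)+o(1))m\bigr).
\]
By \eqref{eq:large}, $\cost(\pi,\pi)\le(\beta+3\delta)z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:sparse} with $\delta=1/10$ and $L=1$.
Every chunk has total mass at most $2$ and the measures have total mass at most $1$, so $\Phi\le3$ by \eqref{eq:Phi}.
This gives $\gamma\ge\gamma_0$ for an absolute constant $\gamma_0>0$.

For general $\delta$ and $L$, the same lemma gives $\kappa\le(1+9\delta)\gamma\exp(\delta+C\ln(2L/\delta)/(2L))$.
If $\beta<\infty$, then Lemma~\ref{lem:dense} gives
\[
\Psi(\beta+3\delta)\le e^{3\delta/2}\gamma\bigl(1+9\delta+1/(L\rho)\bigr).
\]
Let $L\to\infty$ and then $\delta\to0$, and use Lemma~\ref{lem:schemes}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula follows from Lemma~\ref{lem:typical} and Theorems~\ref{thm:upper} and~\ref{thm:lower}.
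Every $\gamma>\Psi(\beta)$ satisfies the hypothesis of Theorem~\ref{thm:lower}, so $\Psi(\beta)\ge\max\{\gamma_0,\kappa\}$ for all $\beta\in(0,\infty]$.

By Lemma~\ref{lem:schemes}(i), it remains to check continuity at $\infty$.
Let $\beta^{(k)}\to\infty$.
By the formula for finite $\beta$, we can choose $n_k$ and $d_k\to\infty$ such that $(\ln n_k)/d_k\to\infty$ and $\tww(G_{n_k,d_k})/w_*$ is within $1/k$ of $\Psi(\beta^{(k)})$ with probability at least $1/2$.
By the formula for $\beta=\infty$, this ratio tends to $\kappa$ in probability.
Hence $\Psi(\beta^{(k)})\to\kappa$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACHKO} J.~Ahn, D.~Chakraborti, K.~Hendrey, D.~Kim, and S.~Oum, \emph{Twin-width of random graphs}, Random Structures Algorithms \textbf{65} (2024); arXiv:2212.07880.
\bibitem{AHKO} J.~Ahn, K.~Hendrey, D.~Kim, and S.~Oum, \emph{Bounds for the twin-width of graphs}, SIAM J. Discrete Math. \textbf{36} (2022); arXiv:2110.03957.
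\bibitem{AC} N.~Alon and M.~Capalbo, \emph{Optimal universal graphs with deterministic embedding}, Proc. SODA, 2008.
\bibitem{AR} N.~Anari and A.~Rezaei, \emph{A tight analysis of Bethe approximation for permanent}, arXiv:1811.02933.
\bibitem{tww2} \'E.~Bonnet, C.~Geniet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant, \emph{Twin-width II: small classes}, Comb. Theory \textbf{2} (2022).
\bibitem{tww1} \'E.~Bonnet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant, \emph{Twin-width I: tractable FO model checking}, J. ACM \textbf{69} (2022).
\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of information theory}, 2nd ed., Wiley, 2006.
\bibitem{DP} M.~Dietzfelbinger and R.~Pagh, \emph{Succinct data structures for retrieval and approximate membership}, Proc. ICALP, 2008.
\bibitem{Frieze} A.~M.~Frieze, \emph{On the independence number of random graphs}, Discrete Math. \textbf{81} (1990), 171--175.
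\bibitem{HNST} K.~Hendrey, S.~Norin, R.~Steiner, and J.~Turcotte, \emph{Twin-width of sparse random graphs}, Combin. Probab. Comput. \textbf{34} (2025), 401--420.
\bibitem{McKay} B.~D.~McKay, \emph{Asymptotics for symmetric 0-1 matrices with prescribed row sums}, Ars Combin. \textbf{19A} (1985), 15--25.
\bibitem{MWW} B.~D.~McKay, N.~C.~Wormald, and B.~Wysocka, \emph{Short cycles in random regular graphs}, Electron. J. Combin. \textbf{11} (2004), R66.
\bibitem{Rad} J.~Radhakrishnan, \emph{An entropy proof of Bregman's theorem}, J. Combin. Theory Ser. A \textbf{77} (1997), 161--164.
\bibitem{Yu} Y.~Yu, \emph{Monotonic convergence in an information-theoretic law of small numbers}, IEEE Trans. Inform. Theory \textbf{55} (2009), 5412--5422.
\end{thebibliography}

\appendix

\section{Proofs of Lemmas~\ref{lem:poisson}, \ref{lem:conc}, and~\ref{lem:balls}}\label{app:prob}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
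(i) The two sides differ by $\KL(\Po(\lambda)\|\Po(\lambda'))\ge0$.

(ii) We may assume that $s>0$.
Let $k:=\lfloor1/s\rfloor\ge\max\{1,1/(2s)\}$, and assign each unit to one of $k$ groups uniformly at random.
This preserves the relative entropy, and under $\Po(\lambda)$ the groups are independent.
Relative entropy with respect to a product measure is superadditive, so one group has at most a $1/k$ share of it.
We obtain $\nu'$ from one group by keeping its units with probabilities $ks_i\le1$, and this cannot increase the relative entropy.

(iii) Use the inequality $\E_\nu[g]\le\KL(\nu\|\sigma)+\ln\E_\sigma[e^g]$ with $\sigma=\Po(\lambda)$ and $g(y)=\frac12\abs y\ln\abs y$.
The last expectation is finite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
The $i$-th increment $Z_i$ of the Doob martingale satisfies $\abs{Z_i}\le g_i(X_i)+\E[g_i(X_i)]$.
So there is $C'=C'(C)\ge1$ such that $\E[e^{sZ_i}\mid X_1,\ldots,X_{i-1}]\le e^{C's^2}$ for $\abs s\le1/2$.
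Apply Markov's inequality to $e^{s(Z-\E Z)}$ with $s=\pm\xi/(2C')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balls}]
We follow the entropy proof of Bregman's theorem by Radhakrishnan~\cite{Rad}, in the weighted form used in~\cite{AR}.
Fix an outcome $(k_c)$ of positive probability, and give bin $c$ exactly $k_c$ slots.
Let $W_{ij}$ be the probability that ball $i$ lands in the bin $c(j)$ of slot $j$.
The outcome has probability $\operatorname{per}(W)/\prod_ck_c!$.

Choose a bijection $\iota$ from slots to balls with probability proportional to $\prod_jW_{\iota(j)j}$.
Then $\ln\operatorname{per}(W)=\Ent(\iota)+\E\sum_j\ln W_{\iota(j)j}$.
Reveal the values $\iota(j)$ at independent uniform times in $[0,1]$.
By the chain rule and Jensen's inequality, slot $j$ contributes at most the expectation of $\ln\sum_iW_{ij}$, where the sum is over the balls not revealed before it.
Given $\iota$ and that slot $j$ has time $1-t$, each ball other than $\iota(j)$ is in this sum with probability $t$.
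By Jensen's inequality again, the contribution is at most
\[
\int_0^1\ln(\eta^2+t\sigma_{c(j)})\,dt\le\ln(\sigma_{c(j)}+\eta)+\int_0^1\ln(t+\eta)\,dt\le\ln(\sigma_{c(j)}+\eta)-1+\sqrt\eta.
\]
So the outcome has probability at most $e^{(\sqrt\eta-1)N}\prod_c(\sigma_c+\eta)^{k_c}/k_c!$.
Since $\sum_c(\sigma_c+\eta)=N+\eta b$, the lemma follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:schemes}}\label{app:schemes}

\begin{proof}
(i)
The function $\psi(\beta):=e^{-\beta/2}\Psi(\beta)$ is nonincreasing.
So it suffices to show that $\psi((1-\eps)\beta)\le\psi(\beta)+\sqrt\eps$ for $0<\eps<1$.
Take a $\beta$-feasible dense scheme and rescale it to have density $1$.
Multiply all weights by $1-\eps$, and add a type of weight $\sqrt\eps$ with a single index of mass $\sqrt\eps$.
Let all blocks involving the new type be Poisson.
The width increases by at most $\sqrt\eps$.
Costs are multiplied by $(1-\eps)^2$, and $z(\pi)$ is at least $1-\eps$ times its old value.
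So the new scheme is $(1-\eps)\beta$-feasible.

(ii)
We show that for all small $\rho$, there is a strongly $(\ell-\Phi)$-feasible dense scheme of density $\rho$ and width at most $e^{\eps/2}$, where $\ell:=\ln(1/\rho)$.
Rescaling by $e^{\eps/2}$ then gives the statement.

Let $N$ be a large integer depending on $\rho$.
The type $\theta$ now has weight $x_\theta/N$, and its index set consists of $N$ copies of $A_\theta$.
For $t\le t_\theta$, each copy is partitioned by $\Pi_\theta^t$ at time $2t-1$.
At time $2t_\theta$ the $N$ copies are merged, and nothing else changes at even times.

To sample a block for $(\theta,\theta')$, choose each pattern $\chi$ with probability $\rho\mu_{\theta\theta'}(\chi)/(x_\theta x_{\theta'})$.
With the remaining probability, let the block be zero.
If $\chi$ was chosen, give the $N^2$ pairs of copies independent blocks with distribution $\mu_\chi$.
The means are $\rho a_ia_j$, as required.

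Consider the loads.
The types whose copies have already been merged contribute at most $\sum_{\theta'}x_{\theta'}/(N\rho)$, which is arbitrarily small.
For a part inside one copy at time $2t-1$, the other types contribute exactly the sparse load.
Now consider the union of all copies at time $2t_\theta$.
It is adjacent to a part of $\Pi_{\theta'}^{t_\theta-1}$ in a given copy only if the chosen pattern lists this part.
So the unmerged types again contribute at most the sparse load.
At all other times, a part is unchanged from the previous time while the other partitions become coarser, so its load does not increase.
Thus the width is at most $e^{\eps/2}$ for large $N$.

For feasibility, let $\pi,\pi'$ be samplers, and let $z:=z(\pi)$, $z':=z(\pi')$, and $\bar z:=(z+z')/2$.
Let $\alpha$ and $\alpha'$ be the restrictions of their samples to uniformly random copies.
Write $\lambda^{\alpha,\alpha'}:=(\alpha_i\alpha_j'a_ia_j)_{i,j}$.
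For every distribution $\sigma$,
\[
\KL(\sigma\|\Po(\rho\lambda))=\KL(\sigma\|\Po(\lambda))-\abs\lambda+\rho\abs\lambda+\ell\,\E_\sigma\abs y.
\]
We use convexity to condition on the pattern, and then apply this identity to each pair of copies.
The last two terms sum to $zz'(1+\ell)$, so $\cost(\pi,\pi')\le\bar z^2(\ell+1)+Y$, where
\[
Y:=\sum_{\theta,\theta',\chi}\mu_{\theta\theta'}(\chi)\,\E\Bigl[\KL\bigl(\mu_\chi^{\alpha,\alpha'}\,\big\|\,\Po(\lambda^{\alpha,\alpha'})\bigr)-\abs{\lambda^{\alpha,\alpha'}}\Bigr].
\]
If $\alpha$ and $\alpha'$ are all-ones vectors, then $Y=-\Phi-1$ by \eqref{eq:Phi}.
In general, $\E[\alpha_i]\le z/(x_\theta a_i)$ and $\E[1-\alpha_i]\le(1-z)/(x_\theta a_i)$, and similarly for $\alpha'$.
So the two bounds in Lemma~\ref{lem:poisson}(ii) give
\[
Y\le-\Phi-1+C(1-\bar z)\qquad\text{and}\qquad Y\le C\bar z,
\]
where $C$ depends only on the sparse scheme.

If $\bar z\le1/2$, then $\cost(\pi,\pi')\le\bar z((\ell+1)/2+C)\le\bar z(\ell-\Phi)$ for large $\ell$.
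If $\bar z\ge1/2$, then for large $\ell$,
\[
\bar z(\ell-\Phi)-\cost(\pi,\pi')\ge(1-\bar z)(\bar z\ell+\Phi-C)\ge0.
\]
Hence the scheme is strongly $(\ell-\Phi)$-feasible.
\end{proof}

\end{document}
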